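\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,algosection]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ro}{\mbox{\upshape\texttt{(}}}
\newcommand{\rc}{\mbox{\upshape\texttt{)}}}
\newcommand{\qo}{\mbox{\upshape\texttt{[}}}
\newcommand{\qc}{\mbox{\upshape\texttt{]}}}

\title{Planar Subgraph Isomorphism by Matching Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Planar Subgraph Isomorphism} one looks for copies of a $k$-vertex pattern in an $n$-vertex planar host graph. Dorn [STACS 10] showed that copies can be detected, found and counted in time $2^{O(k)}n$, and that $\omega$ of them can be listed in additional time $O(\omega k)$. Bonsma [STACS 12] simplified the algorithm and extended it to disconnected patterns and to surfaces. We give a shorter, elementary proof of Dorn's theorem, for connected and disconnected patterns alike. The host graph is written as a word of round and square brackets. Every copy of the pattern is then a subsequence of length at most $8k$, and all occurrences of such a subsequence are computed by a two-line matrix recurrence. The proof needs no tree or branch decomposition, no nooses, and no enumeration theorem for maps.
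\end{abstract}

\section{Introduction}

Many hard problems on planar graphs can be solved in linear time when the solution has a fixed size $k$. The usual method cuts the graph along separators of size $O(k)$ and tabulates the ways in which a solution can meet each separator. A table that stores one bit per separator vertex has size $2^{O(k)}$. A table that stores the role of each separator vertex in the solution has size $k^{O(k)}$, and it takes work to do better.

\textsc{Planar Subgraph Isomorphism} is of the second kind. Eppstein~\cite{Eppstein} solved it in time $k^{O(k)}n$ with the layering method of Baker~\cite{Baker}, and asked for a single-exponential dependence on $k$. Dorn~\cite{Dorn} obtained it by dynamic programming on sphere-cut decompositions. His analysis counts the ways in which a closed curve can pass through a drawing of the pattern, using bounds on the numbers of triangulations and of cycles in planar graphs. The simplest earlier proof we know is that of Bonsma~\cite{Bonsma}, which also covers disconnected patterns and hosts of bounded genus. It constructs a branch decomposition that respects the embedding, and tabulates isomorphism classes of subgraphs with boundary, merging entries by isomorphism tests at every step. The tables are bounded by turning their entries into rooted maps and applying an enumeration theorem of Bender and Canfield.

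\paragraph{Our results.}
We give a new proof of Dorn's theorem.

\begin{theorem}\label{thm:main}
Given a planar graph $G$ with $n$ vertices and any graph $H$ with $k$ vertices, a deterministic algorithm can decide whether $G$ has a subgraph isomorphic to $H$, find one if so, and count all such subgraphs, in time $2^{O(k)}n$. For every $\omega$, it can list $\omega$ of them (all of them, if there are fewer) in time $2^{O(k)}n+O(\omega k)$.
\end{theorem}

A walk around a spanning tree turns $G$ into a word, its \emph{code}, with a pair of round brackets for each vertex and a pair of square brackets for each edge. The proof rests on the observation that \emph{the brackets of any subgraph form a code of that subgraph}. So each copy of $H$ spells a word of length at most $8k$ over four letters, and we can try all these words. Once the word is fixed, its letters must be matched from left to right. A single counter therefore replaces the map from a separator to the pattern, and the factor $k^{O(k)}$ never arises. The nesting of the brackets also supplies the recursion, so there is no decomposition to construct. We cite only two algorithms, planar embedding and planar graph isomorphism, both of which Dorn uses as well.

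The ingredients have the following origins. Encoding a plane graph by two interleaved bracket systems goes back to Mullin~\cite{Mullin} and Tur\'an~\cite{Turan}; a version close to ours is used by Chuang et al.~\cite{Chuang}. Deleting every $(k+1)$-st layer is the method of Baker and Eppstein. Recording the colours that a copy uses, so that disconnected copies are counted once, is taken from Bonsma; see also~\cite[Section~1.2]{Nederlof}. Recurrences over nested intervals are standard for arc-annotated sequences~\cite{Gramm} and visibly pushdown automata~\cite{Alur}, and listing solutions from a circuit follows the approach of Amarilli et al.~\cite{Amarilli}. Our contribution is the reduction of subgraph isomorphism to subsequence matching in the code. Whatever we need of these techniques is proved below.

If linearity in $n$ is not required, the dependence on $k$ can be lowered further. Nederlof~\cite{Nederlof} counts copies in time $2^{O(k/\log k)}n^{O(1)}$, by a considerably more involved algorithm. That exponent is optimal under the Exponential Time Hypothesis~\cite{BNZ}.

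\paragraph{Organization.}
Section~\ref{sec:prelim} defines codes, and Section~\ref{sec:codes} computes them for the host graph. In Section~\ref{sec:coded} we find the subgraphs that spell one given word. Section~\ref{sec:planar} sums over all codes of the pattern and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Subgraph isomorphism.}
Graphs are finite and simple, and need not be connected. A \emph{copy} of $H$ in $G$ is a subgraph of $G$, not necessarily induced, that is isomorphic to $H$. We assume $1\le k\le n$. Running times refer to a random access machine whose cells can hold a vertex name or an address.

\paragraph{Codes.}
A \emph{code} is a word over the four letters \ro, \rc, \qo, \qc\ such that the round brackets on their own are balanced, the square brackets on their own are balanced, and every square bracket lies between two matching round brackets. Two matching brackets form a \emph{pair}. Two pairs \emph{cross} if their positions alternate. Pairs of the same shape never cross, but a round pair may cross a square pair. The \emph{owner} of a square bracket is the innermost round pair around it.

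A code describes a multigraph. Its vertices are the round pairs, and each square pair is an edge joining the owners of its two brackets. If this multigraph is isomorphic to $G$, we speak of a \emph{code of $G$}. For a host graph we fix the isomorphism, so that each vertex and each edge has its own two brackets. For example,
\[
\ro_a\ \ \qo_{ab}\ \ \ro_b\ \ \qc_{ab}\ \ \qo_{bc}\ \ \rc_b\ \ \qo_{ac}\ \ \ro_c\ \ \qc_{ac}\ \ \qc_{bc}\ \ \rc_c\ \ \rc_a
\]
is a code of the triangle $abc$. The subscripts are not part of the word.

A code of $G$ has length $2|V(G)|+2|E(G)|$, which is at most $8|V(G)|$ if $G$ is planar. A concatenation of codes is a code of the disjoint union of their graphs. The \emph{depth} $d(v)$ of a vertex is the number of round pairs strictly enclosing its pair. The \emph{height} of a code is the largest number of mutually nested round pairs.

Let $W$ be a code of $G$ and let $F$ be a subgraph of $G$. We write $X(F)$ for the set of brackets of the vertices and edges of $F$, and $W|F$ for the word that these brackets spell in $W$.

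\begin{lemma}\label{lem:sub}
The word $W|F$ is a code of $F$.
\end{lemma}
\begin{proof}
Deleting a pair from a balanced word leaves it balanced, with the other pairs unchanged. The owner of a surviving square bracket is an end of an edge of $F$. So it survives too, and it is still the innermost round pair around that bracket.
\end{proof}

In the example there are three copies of $K_2$. The copies $ab$ and $ac$ spell \texttt{([(]))}, and the copy $bc$ spells \texttt{([)(])}.

\paragraph{Circuits.}
To treat counting and listing together, we represent a family of subgraphs by a polynomial. Take a variable $x_p$ for each bracket $p$ of the host graph. Put $x^X=\prod_{p\in X}x_p$ for a set $X$ of brackets, and $x^F=x^{X(F)}$ for a subgraph $F$. A \emph{circuit} is a sequence of \emph{gates}. Each gate is $0$, $1$, a variable, or the sum or product of two earlier gates. The circuit computes the polynomial of a designated output gate. We store the gates without expanding their polynomials, so an addition or multiplication takes constant time.

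\medskip
These are the two results that we use without proof.

\begin{prop}[\cite{HT,CNAO}]\label{prop:embed}
In linear time one can test whether a graph is planar and, if it is, compute the clockwise order of the edges at each vertex in some drawing on the sphere.
\end{prop}

\begin{prop}[\cite{HW}]\label{prop:iso}
Whether two planar graphs are isomorphic can be decided in polynomial time.
\end{prop}

\section{Computing codes of small height in linear time}\label{sec:codes}

We first encode the whole host graph. This is the only topological argument in the paper.

\begin{lemma}\label{lem:code}
For a planar graph $G$ on $n$ vertices, one can compute in time $O(n)$ a code $W$ of $G$ in which the depths of adjacent vertices differ by at most one.
\end{lemma}
\begin{proof}
Codes of components can be concatenated, so let $G$ be connected. Draw $G$ on the sphere and take a breadth-first search tree $T$ with root $r$. Let $W$ be the word written by $\textsc{Visit}(r)$.
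\begin{quote}
$\textsc{Visit}(v)$: Write \ro. Go through the edges $e$ at $v$ in clockwise order, starting with the edge to the parent of $v$ (anywhere if $v=r$). For each $e$, write \qo\ if $e$ is met for the first time and \qc\ otherwise; then, if $e$ leads to a child $w$ of $v$, call $\textsc{Visit}(w)$. After the last edge, write \rc.
\end{quote}
This takes linear time. The round pairs nest as the calls do. Hence the two brackets written for an edge are owned by its two ends, and $d(v)$ is the distance from $r$ to $v$. In particular, the depths of adjacent vertices differ by at most one.

It remains to see that the two brackets written for an edge match each other. The first is opening and the second is closing, so it suffices to show that the brackets of two edges never alternate. The two brackets of a tree edge have no square bracket between them. For the other edges, thicken $T$ to a closed disc $D$, made of a small disc at each vertex and a narrow band along each tree edge. The boundary of $D$ runs clockwise around each vertex and follows each band out and back. So it meets the non-tree edges in the order in which \textsc{Visit} writes their brackets. Outside $D$, these edges are disjoint arcs in the complementary disc, with their ends on its boundary. Two disjoint arcs in a disc cannot have alternating ends.
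\end{proof}

Give each vertex $v$ the \emph{colour} $d(v) \bmod (k+1)$, where depths refer to $W$. For $0\le i\le k$, let $G_i$ be obtained from $G$ by deleting the vertices of colour $i$.

\begin{lemma}\label{lem:height}
For each $i$, a code $W_i$ of $G_i$ of height at most $k$ can be computed in time $O(n)$.
\end{lemma}
\begin{proof}
For $t\ge0$, let $S_t$ be the subgraph induced by the vertices $v$ with
\[
i+(t-1)(k+1)<d(v)<i+t(k+1).
\]
No edge skips a depth, so $G_i$ is the disjoint union of the graphs $S_t$. By Lemma~\ref{lem:sub}, $W|S_t$ is a code of $S_t$. Its height is at most $k$, because nested round pairs have different depths in $W$ and at most $k$ depths occur in $S_t$. One pass over $W$ produces all the words $W|S_t$, and we let $W_i$ be their concatenation.
\end{proof}

Each bracket of $W_i$ keeps the variable it has in $W$, and each vertex keeps its colour.

\section{Coded subgraph isomorphism}\label{sec:coded}

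In this section both the host and the pattern are words. Sections~\ref{sec:scan} and~\ref{sec:dp} prove the following theorem, and Section~\ref{sec:list} shows how to read answers from a circuit.

\begin{theorem}\label{thm:coded}
Let $U$ be a code of height at most $k$ of a graph whose vertices have colours in $\{0,\dots,k\}$. Let $R$ be a set of colours and $P$ a word of length $\ell\le 8k$. In time $2^{O(k)}(|U|+1)$ one can construct a circuit for $\sum_F x^F$, where $F$ ranges over the subgraphs that satisfy $U|F=P$ and contain a vertex of every colour in $R$.
\end{theorem}

\subsection{Recognizing subgraphs by a scan}\label{sec:scan}

We identify the brackets of $U$ with their positions. A set of positions is \emph{closed} if it contains both or neither of the brackets of each square pair. Whether a closed set is one of the subgraphs we want can be checked from left to right with $O(k)$ bits of memory.

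A \emph{state} is a triple $(j,s,C)$, where $j\in\{0,\dots,\ell\}$ is a counter, $s$ is a stack of at most $k$ bits, and $C$ is a set of colours. The number of states is
\[
Q\le(8k+1)\cdot 2^{k+1}\cdot 2^{k+1}.
\]
To \emph{process} a position $p$ with a bit $b$, where $b=1$ means that $p$ is chosen, we change the state as follows.
\begin{itemize}
\item[a)] If $p$ is \ro, push $b$ onto $s$. If $p$ is \rc, check that the top bit of $s$ is $b$, and pop it.
\item[b)] If $p$ is square and $b=1$, check that the top bit of $s$ is $1$.
\item[c)] If $b=1$, check that $j<\ell$ and that the letter at $p$ is the $(j+1)$-st letter of $P$, and increase $j$ by one. If moreover $p$ is round, add the colour of its vertex to $C$.
\end{itemize}
Processing \emph{fails} if a check fails, if an empty stack is inspected, or if the stack would exceed $k$ bits. A subset $X$ of an interval $I$ of positions \emph{leads from $q$ to $q'$ over $I$} if processing $I$ from left to right, with $b=1$ exactly on $X$, turns state $q$ into state $q'$ without failing. We write $\varepsilon$ for the empty stack.

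\begin{lemma}\label{lem:scan}
A closed set $X$ leads from $(0,\varepsilon,\emptyset)$ to $(\ell,\varepsilon,C)$ over the whole of $U$ if and only if $X=X(F)$ for a subgraph $F$ with $U|F=P$ whose set of colours is $C$.
\end{lemma}
\begin{proof}
As long as the scan has not failed, the stack holds one bit for each round pair that is currently open, with the innermost on top. The bit says whether the opening bracket of that pair is in $X$. Since $U$ is a code of height at most $k$, the stack never overflows, is never inspected when empty, and is empty at the end.

The checks in a) therefore say that $X$ contains both or neither of the brackets of each round pair. As $X$ is closed, this means that $X$ consists of the brackets of some vertices and some edges. At a square bracket the top bit belongs to its owner. So the checks in b) say that both ends of every chosen edge are chosen, that is, $X=X(F)$ for a subgraph $F$. Finally, the checks in c) succeed and end with $j=\ell$ exactly when $X$ spells $P$, and the colours collected are those of $F$.
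\end{proof}

\subsection{Dynamic programming over square brackets}\label{sec:dp}

For a closed interval $I$, define a $Q\times Q$ matrix of polynomials by
\[
M_I[q,q']=\sum\bigl\{\,x^X : X\subseteq I \text{ is closed and leads from $q$ to $q'$ over } I\,\bigr\}.
\]

\paragraph{Step 0: Single positions.}
Let $A_p^b$ be the matrix whose entry $[q,q']$ is $1$ if processing $p$ with bit $b$ turns $q$ into $q'$, and $0$ otherwise. For the empty interval, $M_\emptyset$ is the identity matrix.

\paragraph{Step 1: The recurrence.}
Let $p$ be the first position of a nonempty closed interval $I$. If $p$ is round, write $I=p\,J$. If $p$ is square, its partner $p'$ lies in $I$, and we write $I=p\,J\,p'\,K$. The intervals $J$ and $K$ may be empty. We compute recursively
\begin{align}
M_{pJ}&=\bigl(A_p^0+x_p\,A_p^1\bigr)\,M_J, \label{eq:round}\\
M_{pJp'K}&=\bigl(M_J+x_p\,x_{p'}\,A_p^1\,M_J\,A_{p'}^1\bigr)\,M_K. \label{eq:square}
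\end{align}

\paragraph{Step 2: Output.}
With $I$ the interval of all positions of $U$, we output
\[
\sum_{C\supseteq R}M_I\bigl[(0,\varepsilon,\emptyset),(\ell,\varepsilon,C)\bigr].
\]

\paragraph{Correctness.}
In~\eqref{eq:round}, the interval $J$ is closed, and a closed subset of $I$ is a closed subset of $J$ with or without $p$. In~\eqref{eq:square}, no square pair crosses $\{p,p'\}$, so $J$ is closed, and hence so is $K$. A closed subset of $I$ then amounts to three independent choices: a closed subset of $J$, a closed subset of $K$, and neither or both of $p,p'$. The last choice gives the two summands, since a square bracket that is not chosen leaves the state unchanged.

In both formulas, the matrix products sum over the intermediate states. These are determined by the initial state and the chosen set, so each set leading from $q$ to $q'$ contributes its monomial exactly once. This proves~\eqref{eq:round} and~\eqref{eq:square}. By Lemma~\ref{lem:scan}, Step~2 gives the polynomial of Theorem~\ref{thm:coded}.

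\paragraph{Running time analysis.}
The partners of all brackets are found in one pass. Each use of~\eqref{eq:round} or~\eqref{eq:square} removes at least one position and recurses on disjoint intervals, with $M_J$ computed once. So there are at most $|U|$ uses. Each takes a constant number of matrix operations and creates $O(Q^3)=2^{O(k)}$ gates. This completes the proof of Theorem~\ref{thm:coded}.\qed

\subsection{Counting and listing}\label{sec:list}

We count by evaluating the circuit, and we list by backtracking through it.

\begin{lemma}\label{lem:list}
Suppose a circuit with $N$ gates computes a sum $f$ of distinct monomials, all of degree $\ell\ge1$. The monomials can be counted with $O(N)$ steps, including arithmetic operations on integers no larger than their number. For every $\omega$, one can list $\omega$ of them (all, if there are fewer) in time $O(\ell N+\ell\omega)$.
\end{lemma}
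\begin{proof}
Simplify the gates in order by the rules $0+g=g$, $0\cdot g=0$ and $1\cdot g=g$, and discard the gates that do not feed into the output. If the output is $0$ we are done. Otherwise every remaining gate computes a nonzero polynomial with nonnegative integer coefficients.

For each remaining gate $g$ there is a monomial $\mu$ such that $f-\mu g$ has nonnegative coefficients. Indeed, this holds for the output, and it passes from a sum or a product to its operands. Hence $g$ is also a sum of distinct monomials of a common degree, and it has no more of them than $f$. A sum $1+h$ with $h\ne0$ is not of this form, so no constants remain. Setting all variables to $1$ now counts the monomials as claimed.

To list them, use a recursive procedure with two arguments: a list $L$ of gates, initially holding the output gate, and a list $Y$ of variables, initially empty. If $L$ is empty, print $Y$. Otherwise remove the first gate $g$ from $L$.
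\begin{itemize}
\item If $g$ is a variable, add it to $Y$ and recurse.
\item If $g$ is a product, put both operands at the front of $L$ and recurse.
\item If $g$ is a sum, recurse twice, once with each operand put at the front of $L$.
\end{itemize}
By induction, a call prints the terms in the expansion of $\prod_{y\in Y}y\cdot\prod_{g\in L}g$. So the initial call prints each monomial of $f$ once. With linked lists that share their tails, a step takes constant time and printing takes time $O(\ell)$.

Every leaf of the recursion tree prints a monomial. A path from the root to a leaf has $\ell$ variable steps. It has $\ell-1$ product steps, since the length of $L$ goes from one to zero. Consecutive sum steps move to earlier and earlier gates, so the path has at most $2\ell N$ sum steps. When the $\omega$-th monomial is printed, the explored part of the tree is a union of $\omega$ such paths. It contains at most $2\ell\omega$ variable and product steps, and $\omega-1$ sum steps in which both branches have been entered. All its other sum steps lie on the last path. The time spent is thus $O(\ell N+\ell\omega)$.
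\end{proof}

\section{Planar subgraph isomorphism}\label{sec:planar}

We return to the graphs $G$ and $H$ of Theorem~\ref{thm:main}. If $H$ is not planar it has no copies, so assume it is. All codes of $H$ then have the same length $\ell=2k+2|E(H)|\le8k$. Let $\mathcal P$ be the set of these codes, regarded as plain words.

\begin{lemma}\label{lem:patterns}
The set $\mathcal P$ has at most $4^{8k}$ elements and can be computed in time $2^{O(k)}$.
\end{lemma}
\begin{proof}
Go through the $4^\ell$ words of length $\ell$. Keep a word if it is a code and its multigraph is simple, planar and isomorphic to $H$. By Propositions~\ref{prop:embed} and~\ref{prop:iso}, each test takes time polynomial in $k$.
\end{proof}

\paragraph{The whole algorithm.}
Algorithm~\ref{alg:main} assigns each copy to the least colour that it misses and to the word that it spells.

\begin{algorithm}[h]
\DontPrintSemicolon
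\KwIn{Planar graph $G$; planar pattern $H$ on $k$ vertices.}
Compute the colours and the codes $W_0,\dots,W_k$ (Lemmas~\ref{lem:code} and~\ref{lem:height}).\;
Compute the set $\mathcal P$ of codes of $H$ (Lemma~\ref{lem:patterns}).\;
\For{every $i\in\{0,\dots,k\}$ and every $P\in\mathcal P$}{
Apply Theorem~\ref{thm:coded} to $U=W_i$, $R=\{0,\dots,i-1\}$ and $P$, obtaining a circuit for a polynomial $f_{i,P}$.\;}
Apply Lemma~\ref{lem:list} to $f=\sum_{i,P}f_{i,P}$.\;
\caption{Counting and listing the copies of $H$.}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $f=\sum_F x^F$, where $F$ ranges over the copies of $H$ in $G$. A subgraph $F$ of $G$ contributes to $f_{i,P}$ exactly when
\begin{itemize}
\item[(i)] $F$ has no vertex of colour $i$, but has a vertex of every smaller colour; and
\item[(ii)] $W_i|F=P$.
\end{itemize}
If $F$ contributes, then by Lemma~\ref{lem:sub} the word $P$ is a code of both $F$ and $H$, so $F$ is a copy of $H$. Conversely, a copy $F$ has $k$ vertices and so misses one of the $k+1$ colours. Hence exactly one $i$ satisfies (i). For this $i$, exactly one word $P$ satisfies (ii), and it belongs to $\mathcal P$ by Lemma~\ref{lem:sub}. This proves the claim. In particular, $f$ is a sum of distinct monomials of degree $\ell$, one for each copy.

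There are at most $(k+1)4^{8k}$ pairs $(i,P)$, and $|W_i|\le8n$. So the circuit for $f$ has $N=2^{O(k)}n$ gates and is built in time $2^{O(k)}n$. There are at most $(8n)^{8k}$ copies, so the integers in Lemma~\ref{lem:list} occupy $O(k)$ cells, and each arithmetic operation takes time $O(k^2)$. Thus we count the copies, and decide whether there is one, in time $2^{O(k)}n$.

The monomial $x^F$ names the vertices and edges of $F$. Lemma~\ref{lem:list} therefore lists $\omega$ copies in time $O(\ell N+\ell\omega)=2^{O(k)}n+O(\omega k)$. Taking $\omega=1$ finds a copy.
\end{proof}

\section{Conclusion}

One bracket word does three jobs that earlier proofs handle separately. Its round brackets give the layering, its square brackets give the order of the dynamic programming, and its four-letter alphabet bounds the number of forms that the pattern can take. We have not tried to optimize the constants: as written, counting takes time $2^{22k}k^{O(1)}n$. Unlike Bonsma's proof, ours is confined to planar hosts, since on other surfaces the square brackets of two edges may alternate. Is there an equally short argument for graphs of bounded genus?

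\end{document}
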